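\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\tp}{\operatorname{top}}

\begin{document}

\title{Line bundles and the multiplicative rule in the Grothendieck cohomology of a flag variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duan expressed the structure constants of the Grothendieck cohomology of a flag variety $G/H$, in the Demazure basis and in the Grothendieck basis, through the Cartan numbers of $G$.

We derive both formulae by summing one geometric series. No Bott--Samelson space, Chern character or equivariant theory is used.
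\end{abstract}

\section{Introduction}

Consider a flag variety $G/H$, where $G$ is a compact connected Lie group and $H$ is the centralizer of a one-parameter subgroup. Choose a maximal torus $T\subseteq H$ and a system of simple roots adapted to $H$. Denote by $W$ the Weyl group of $G$, by $l$ its length function, and by $e$ and $w_0$ its shortest and longest elements. Let $\overline W$ be the set of shortest representatives of the left cosets of the Weyl group of $H$. The algebraic and topological Grothendieck rings of $G/H$ coincide [PR, \S1], and we write $K(G/H)$ for both.

Let $X_w\subseteq G/T$ be the Schubert variety of complex dimension $l(w)$ indexed by $w$, and $\OO_w\in K(G/T)$ the class of its structure sheaf. The \textsl{Demazure basis} $\{a_w\}_{w\in W}$ of $K(G/T)$ is characterized by the Euler characteristics
\[
\chi(X_x,a_w)=\delta_{x,w},\qquad x,w\in W
\]
(see [D], [KK]). The \textsl{Grothendieck basis} consists of the classes $\Omega_w=\OO_{w_0w}$. More generally, $K(G/H)$ has the basis $\{\Omega_w(H)\}_{w\in\overline W}$, where $\Omega_w(H)$ is the class of the structure sheaf of the image of $X_{w_0w}$ in $G/H$. The integers to be determined are those in the expansions
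\begin{equation}\label{const}
a_ua_v=\sum_{x\in W}C_{u,v}^xa_x,\qquad
\Omega_u(H)\Omega_v(H)=\sum_{x\in\overline W}K_{u,v}^x(H)\Omega_x(H).
\end{equation}

Duan [Du$_2$] computed them by an elimination operator $\Delta_A$ built from Cartan numbers, extending his rule for ordinary cohomology [Du$_1$]. His proof determines the $K$-ring of a tower of $2$-sphere bundles by means of the Chern character. It then recognizes the Bott--Samelson cycles as such towers, takes their twisting numbers from [Du$_1$], and pulls the Demazure classes back to them. Willems [W] and Goldin and Knutson [GK] obtained rules in the more general setting of equivariant $K$-theory, using Bott--Samelson varieties and restriction to fixed points. Goldin and Zhong [GZ] reproved the rule of [GK] from a generalized Leibniz formula in the formal affine Demazure algebra. The rules of [GK] and [GZ] are stated as sums of products of operators on the representation ring of $T$, rather than in terms of $\Delta_A$. For an algebraic treatment of ordinary cohomology see Berenstein and Richmond [BR].

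\bigskip

We give a short proof of Duan's two formulae (Theorem 1 in \S2 and Theorem 2 in \S5). The iterated divided differences of a class $f\in K(G/T)$ are collected as the coefficients of one element $\Phi(f)$ of an explicit ring. When $f$ is a line bundle, $\Phi(f)$ is a monomial whose exponents are linear in the weight of $f$. Since line bundles span $K(G/T)$, the map $\Phi$ is multiplicative, and each formula is the top coefficient of the identity $\Phi(fg)=\Phi(f)\Phi(g)$. For $G/T$ the geometric input consists of the three classical facts listed in \textbf{4.1}, none of which concerns products of Schubert classes.

The map $\Phi$ itself is not new: it is Duan's pull-back to a Bott--Samelson cycle, written in coordinates. Expansions of such pull-backs in divided differences go back to Demazure [D]; see also [CPZ, \S11], [LZ] and the proof of [Du$_2$, Lemma 4.5]. The ring of \S3 and the action of divided differences on the $a_w$ also occur in [Du$_2$], the latter coming from [KK]. We prove what we need of them. Our contribution is to take the expansion as the definition of $\Phi$ and to check multiplicativity on line bundles. The auxiliary spaces, the computation of their $K$-rings and the Leibniz formula then become unnecessary.

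\section{The formula for $C_{u,v}^w$}

Definitions 1--4 recall the notation of [Du$_2$]. For a weight $\lambda$ and a simple root $\beta$ put $\lambda\circ\beta=2(\lambda,\beta)/(\beta,\beta)$. The simple reflection $r_\beta$ sends $\lambda$ to $\lambda-(\lambda\circ\beta)\beta$.

\begin{definition}
The \textsl{Cartan matrix} of a reduced decomposition $w=r_{\beta_1}\cdots r_{\beta_m}$ is the $m\times m$ matrix $A_w=(a_{i,j})$ with $a_{i,j}=\beta_j\circ\beta_i$ for $i<j$ and $a_{i,j}=0$ for $i\ge j$.
\end{definition}

Write $w\up\beta$ for the longer and $w\dn\beta$ for the shorter of the two elements $w$ and $wr_\beta$. A string of arrows is evaluated from left to right.

\begin{definition}
A sequence $(\beta_1,\dots,\beta_k)$ of simple roots is a \textsl{derived sequence} of $w$, in symbols $(\beta_1,\dots,\beta_k)\sim w$, if
\[
w\dn\beta_k\dn\beta_{k-1}\cdots\dn\beta_1=e .
\]
\end{definition}

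\begin{remark}
The indices at which the length drops form the subsequence that is maximal in the inverse-lexicographic order in [Du$_2$, Definition 2], so the two definitions agree. If $(\beta_1,\dots,\beta_k)\sim w$, these indices spell a reduced decomposition of $w$. Hence $k\ge l(w)$, with equality only if $w=r_{\beta_1}\cdots r_{\beta_k}$. Conversely, the roots of a reduced decomposition of $w$ form a derived sequence of $w$.
\end{remark}

Let $A=(a_{i,j})$ be a strictly upper triangular $m\times m$ integer matrix. For $F\in\Z[y_1,\dots,y_m]$ let $F_{(k)}$ be the sum of the terms of $F$ of degree at most $k$.

\begin{definition}
The polynomials $q_k,\overline q_k\in\Z[y_1,\dots,y_{k-1}]$ are given recursively by
\begin{align*}
q_k&=\prod_{a_{i,k}>0}(1+y_i)^{a_{i,k}}\prod_{a_{i,k}<0}(1-q_iy_i)^{-a_{i,k}},\\
\overline q_k&=\prod_{a_{i,k}>0}(1-q_iy_i)^{a_{i,k}}\prod_{a_{i,k}<0}(1+y_i)^{-a_{i,k}}.
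\end{align*}
They have constant term $1$, and $q_1=\overline q_1=1$.
\end{definition}

\begin{definition}
For $F=\sum_{n\ge0}h_ny_k^n$ of degree at most $k$, where $h_n\in\Z[y_1,\dots,y_{k-1}]$, put
\[
D_{k-1}(F)=\Big[\sum_{n\ge1}h_n(\overline q_k-1)^{n-1}\Big]_{(k-1)}.
\]
The operator $\Delta_A=D_0\circ D_1\circ\cdots\circ D_{m-1}$ takes polynomials of degree at most $m$ in $y_1,\dots,y_m$ to integers.
\end{definition}

Given simple roots $\beta_1,\dots,\beta_m$ and a subset $I=\{i_1<\cdots<i_k\}$ of $[m]=\{1,\dots,m\}$, set $\beta(I)=(\beta_{i_1},\dots,\beta_{i_k})$ and $y_I=y_{i_1}\cdots y_{i_k}$.

\begin{theorem}[Duan]
Let $w=r_{\beta_1}\cdots r_{\beta_m}$ be a reduced decomposition. For all $u,v\in W$,
\begin{align*}
(-1)^{l(w)}C_{u,v}^w={}&(-1)^{l(u)+l(v)}\Delta_{A_w}\Big[\Big(\sum_{\beta(I)\sim u}y_I\Big)\Big(\sum_{\beta(J)\sim v}y_J\Big)\Big]_{(m)}\\
&-\sum_{\substack{l(u)+l(v)\le l(x)\le l(w)-1\\ \beta([m])\sim x}}(-1)^{l(x)}C_{u,v}^x,
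\end{align*}
where $I$ and $J$ run over subsets of $[m]$.
\end{theorem}

Section 3 identifies $\Delta_A$ with a coefficient in a ring $R_m$. Section 4 constructs the ring map $\Phi:K(G/T)\to R_m$, and Section 5 reads off the theorems.

\section{Preliminaries on the operator $\Delta_A$}

Starting from $R_0=\Z$, let $R_k$ be obtained from $R_{k-1}$ by adjoining $y_k$ subject to the monic quadratic relation
\begin{equation}\label{rel}
(1+y_k)\,y_k=\overline q_k\,y_k .
\end{equation}
Then $R_k=R_{k-1}\oplus R_{k-1}y_k$, so the $y_I$ with $I\subseteq[m]$ form a $\Z$-basis of $R_m$. Let $\tp:R_m\to\Z$ be the coefficient of $y_{[m]}$ in this basis.

\begin{lemma}\label{ring}
\textup{(1)} Each $1+y_k$ is a unit of $R_k$, and $\overline q_k=\prod_{i<k}(1+y_i)^{-a_{i,k}}$ in $R_{k-1}$.

\textup{(2)} $\tp(F)=\Delta_A(F_{(m)})$ for every $F\in\Z[y_1,\dots,y_m]$.
\end{lemma}

\begin{proof}
(1) Suppose that $1-q_iy_i$ is inverse to $1+y_i$ for all $i<k$. Definition 3 then reads $\overline q_k=\prod_{i<k}(1+y_i)^{-a_{i,k}}=q_k^{-1}$. By \eqref{rel},
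\[
(1-q_ky_k)(1+y_k)=1+y_k-q_k\overline q_ky_k=1,
\]
which continues the induction.

(2) By \eqref{rel},
\begin{equation}\label{pow}
hy_k^n=h(\overline q_k-1)^{n-1}y_k\qquad(h\in R_{k-1},\ n\ge1).
\end{equation}
We claim that a monomial $hy_k^n$ of degree $>k$ in $y_1,\dots,y_k$ is zero in $R_k$. If $n=0$, this follows from the claim for $k-1$. If $n\ge1$, it follows from \eqref{pow} and the claim for $k-1$, because $\overline q_k-1$ has no constant term and so all terms of $h(\overline q_k-1)^{n-1}$ have degree $>k-1$.

Thus truncation at degree $k$ does not change the class of a polynomial in $R_k$. By \eqref{pow}, any $F$ as in Definition 4 therefore equals $h_0+D_{k-1}(F)y_k$ in $R_k$. Applying this for $k=m,\dots,1$, starting with $F_{(m)}$, proves (2).
\end{proof}

\section{Divided differences and Demazure classes}

\noindent\textbf{4.1. Three classical facts.} We may assume that $G$ is semisimple and simply connected, since this does not affect $G/T$. For a simple root $\beta$, let $\pi_\beta$ be the $\mathbb P^1$-fibration of $G/T$ over the flag variety of the minimal parabolic subgroup attached to $\beta$. The \textsl{Demazure operator} on $K(G/T)$ is push-forward followed by pull-back, $T_\beta=\pi_\beta^{\,!}\circ(\pi_\beta)_!$. For a weight $\lambda$, let $L_\lambda$ be the class of the line bundle having degree $\lambda\circ\beta$ on the fibers of each $\pi_\beta$. Thus $L_\lambda L_\mu=L_{\lambda+\mu}$. We use the following facts.

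\begin{enumerate}
\item[(F1)] The $L_\lambda$ span $K(G/T)$ over $\Z$ ([P]; [PR, Proposition 1.5]).
\item[(F2)] $T_\beta(L_\lambda)=(L_{\lambda+\beta}-L_{r_\beta\lambda})/(L_\beta-1)$, the division being performed in the group ring of the weight lattice ([KK, Proposition 4.11]; [PR, Proposition 3.3]).
\item[(F3)] $T_\beta(\OO_x)=\OO_{x\up\beta}$ for $x\in W$ ([KK, Lemma 4.12]; [PR, Proposition 3.4]).
\end{enumerate}

Put $\chi_x(f)=\chi(X_x,f)=\chi(G/T,\OO_xf)$. Then $f=\sum_x\chi_x(f)a_x$, and $\varepsilon=\chi_e$ is the rank. By the projection formula, $\chi(G/T,g\cdot T_\beta f)$ is the Euler characteristic of $(\pi_\beta)_!g\cdot(\pi_\beta)_!f$, so it is symmetric in $f$ and $g$. Hence (F3) gives
\begin{equation}\label{adj}
\chi_x(T_\beta f)=\chi_{x\up\beta}(f).
\end{equation}

\noindent\textbf{4.2. Divided differences of a Demazure class.} Fix a reduced decomposition $w=r_{\beta_1}\cdots r_{\beta_m}$, and form the rings $R_k$ from the matrix $A_w$. Set
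\[
\Lambda_\beta=\mathrm{id}-T_\beta,\qquad
\Lambda_I=\Lambda_{\beta_{i_1}}\circ\cdots\circ\Lambda_{\beta_{i_k}}\quad\text{for }I=\{i_1<\cdots<i_k\}\subseteq[m],
\]
with $\Lambda_\emptyset=\mathrm{id}$. Define an additive map
\[
\Phi:K(G/T)\to R_m,\qquad \Phi(f)=\sum_{I\subseteq[m]}\varepsilon(\Lambda_If)\,y_I .
\]

\begin{lemma}\label{dem}
$\Phi(a_x)=(-1)^{l(x)}\sum_{\beta(I)\sim x}y_I$ for every $x\in W$.
\end{lemma}

\begin{proof}
By \eqref{adj}, $T_\beta a_x=\sum_{z\up\beta=x}a_z$. This is $a_x+a_{xr_\beta}$ if $l(xr_\beta)<l(x)$, and $0$ otherwise. In both cases
\[
\Lambda_\beta\big((-1)^{l(x)}a_x\big)=(-1)^{l(x\dn\beta)}a_{x\dn\beta}.
\]
Iterate, and use $\varepsilon(a_z)=\delta_{z,e}$ and Definition 2.
\end{proof}

\noindent\textbf{4.3. Divided differences of a line bundle.} The next lemma is the main step.

\begin{lemma}\label{key}
$\Phi(L_\lambda)=\prod_{i=1}^m(1+y_i)^{-\lambda\circ\beta_i}$ for every weight $\lambda$. Consequently $\Phi$ is a ring homomorphism.
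\end{lemma}

\begin{proof}
Let $\Phi_k(f)\in R_k$ be the part of the sum $\Phi(f)$ with $I\subseteq[k]$. Then $\Phi_0=\varepsilon$ and
\[
\Phi_k(f)=\Phi_{k-1}(f)+\Phi_{k-1}(\Lambda_{\beta_k}f)\,y_k .
\]
We show by induction on $k$ that $\Phi_k(L_\lambda)=\prod_{i\le k}(1+y_i)^{-\lambda\circ\beta_i}$. By (F1), this formula implies that $\Phi_k$ is a ring homomorphism.

The case $k=0$ is clear. Assume the formula for $k-1$. Since $\beta_k\circ\beta_i=a_{i,k}$ for $i<k$, Lemma \ref{ring}(1) gives $\Phi_{k-1}(L_{\beta_k})=\overline q_k$. Put $n=-\lambda\circ\beta_k$ and
\[
g(t)=\frac{t^n-1}{t-1}\in\Z[t,t^{-1}].
\]
By (F2), $\Lambda_{\beta_k}L_\lambda=L_\lambda\,g(L_{\beta_k})$, and therefore
\[
\Phi_k(L_\lambda)=\Phi_{k-1}(L_\lambda)\big(1+g(\overline q_k)\,y_k\big).
\]
By \eqref{rel}, the units $\overline q_k$ and $1+y_k$ act in the same way on $y_k$, and so do their integer powers. Hence
\[
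1+g(\overline q_k)\,y_k=1+g(1+y_k)\,y_k=(1+y_k)^n. \qedhere
\]
\end{proof}

\section{Multiplication in the ring $K(G/H)$}

\noindent\textbf{5.1. Proof of Theorem 1.} Apply $\tp\circ\,\Phi$ to $a_ua_v=\sum_xC_{u,v}^xa_x$. Lemmas \ref{key}, \ref{dem} and \ref{ring}(2) give
\[
(-1)^{l(u)+l(v)}\Delta_{A_w}\Big[\Big(\sum_{\beta(I)\sim u}y_I\Big)\Big(\sum_{\beta(J)\sim v}y_J\Big)\Big]_{(m)}
=\sum_{\beta([m])\sim x}(-1)^{l(x)}C_{u,v}^x .
\]
By Remark 1, the element $x=w$ occurs on the right, and every other $x$ occurring there has $l(x)<m$. By the same remark, all terms of the product on the left have degree at least $l(u)+l(v)$. So the left side is zero when $m<l(u)+l(v)$, and induction on $m=l(w)$ shows that $C_{u,v}^w=0$ for all such $w$. We may therefore omit from the right side all $x\ne w$ with $l(x)<l(u)+l(v)$. This is the asserted formula. \hfill$\square$

\begin{example}
Let $G=SU(3)$, with simple reflections $r_1,r_2$, and take $u=r_1$, $v=r_2$, $w=r_1r_2r_1$. Then $\overline q_2=1+y_1$ and $\overline q_3=(1-y_1)^2(1+y_2)$. The two sums in Theorem 1 are $(1+y_2)(y_1+y_3+y_1y_3)$ and $y_2(1+y_1)(1+y_3)$. Their product, truncated at degree $3$, is
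\[
y_1y_2+y_2y_3+y_1^2y_2+y_1y_2^2+3y_1y_2y_3+y_2^2y_3+y_2y_3^2 .
\]
The operator $\Delta_{A_w}$ sends the last three terms to $3$, $1$ and $-1$, and the others to $0$. The case $m=2$ of the theorem gives $C_{u,v}^{r_1r_2}=C_{u,v}^{r_2r_1}=1$. Thus $-C_{u,v}^w=3-2$, and $a_{r_1}a_{r_2}=a_{r_1r_2}+a_{r_2r_1}-a_w$.
\end{example}

\noindent\textbf{5.2. The Grothendieck basis.} Write $K_{u,v}^x$ for $K_{u,v}^x(T)$, and $\le$ for the Bruhat order. For $x\in W$ and $I=\{i_1<\cdots<i_k\}\subseteq[m]$ put
\[
b_I(x)=\sum_{z\ge x,\ \beta(I)\sim z}(-1)^{l(z)},\qquad
d(I)=e\up\beta_{i_1}\cdots\up\beta_{i_k}.
\]
The $b_I(x)$ are the coefficients used in [Du$_2$], and $d(I)$ is the Demazure product of $\beta(I)$. Both expansions in the next lemma are known for the pull-back to a Bott--Samelson variety; see [Du$_2$, Lemma 5.2] and [GK, \S2] respectively.

\begin{lemma}\label{gro}
$\Phi(\Omega_x)=\sum_Ib_I(x)\,y_I=(-1)^{l(x)}\sum_{d(I)=x}y_I$ for every $x\in W$.
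\end{lemma}

\begin{proof}
Left multiplication by $w_0$ reverses lengths, so (F3) gives $T_\beta\Omega_x=\Omega_{x\dn\beta}$. Also $\varepsilon(\Omega_x)=\delta_{x,e}$, since $X_{w_0x}$ is a proper subvariety for $x\ne e$.

If $zr_\beta<z$, then $\chi_z(\Omega_x)=\chi_{zr_\beta}(\Omega_{x\dn\beta})$ by \eqref{adj}. Moreover, $x\le z$ is then equivalent to $x\dn\beta\le zr_\beta$, by the lifting property of the Bruhat order [BB, Proposition 2.2.7]. By induction on $l(z)$, the number $\chi_z(\Omega_x)$ is $1$ if $x\le z$ and $0$ otherwise. Thus $\Omega_x=\sum_{z\ge x}a_z$, and Lemma \ref{dem} gives the first expansion.

Next put $\omega_x=(-1)^{l(x)}\Omega_x$. Then $\Lambda_\beta\omega_x$ is $\omega_x+\omega_{xr_\beta}$ if $xr_\beta<x$, and $0$ otherwise. In other words, $\Lambda_\beta\omega_x=\sum_{z\up\beta=x}\omega_z$. Hence $\Lambda_I\omega_x$ is the sum of the $\omega_z$ with $z\up\beta_{i_1}\cdots\up\beta_{i_k}=x$. Applying $\varepsilon$ gives the second expansion.
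\end{proof}

\begin{theorem}[Duan]
Let $w=r_{\beta_1}\cdots r_{\beta_m}$ be a reduced decomposition. For all $u,v\in W$,
\begin{align*}
(-1)^{l(w)}K_{u,v}^w={}&\Delta_{A_w}\Big[\Big(\sum_{I\subseteq[m]}b_I(u)y_I\Big)\Big(\sum_{J\subseteq[m]}b_J(v)y_J\Big)\Big]_{(m)}\\
&-\sum_{\substack{l(u)+l(v)\le l(x)\\ x<w}}b_{[m]}(x)K_{u,v}^x .
\end{align*}
\end{theorem}

\begin{proof}
Since $d([m])=w$, Lemma \ref{gro} gives $\tp\Phi(\Omega_x)=b_{[m]}(x)=(-1)^{l(w)}\delta_{x,w}$. In particular, every term of the last sum is zero. Now apply $\tp\circ\,\Phi$ to $\Omega_u\Omega_v=\sum_xK_{u,v}^x\Omega_x$, and use Lemmas \ref{key}, \ref{gro} and \ref{ring}(2).
\end{proof}

Finally, pull-back along $G/T\to G/H$ is a ring map sending $\Omega_x(H)$ to $\Omega_x$ for $x\in\overline W$ [PR, Proposition 1.6]. Applying it to \eqref{const} extends Theorem 2 to every flag variety.

\begin{corollary}
If $u,v,w\in\overline W$, then $K_{u,v}^w(H)$ equals the number $K_{u,v}^w$ given by Theorem 2.
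\end{corollary}

\begin{center}
\textbf{References}
\end{center}

\begin{enumerate}
\item[{[BB]}] A. Bj\"orner and F. Brenti, Combinatorics of Coxeter groups, Graduate Texts in Math. 231, Springer, New York, 2005.

\item[{[BR]}] A. Berenstein and E. Richmond, Littlewood--Richardson coefficients for reflection groups, Adv. Math. 284 (2015), 54--111.

\item[{[CPZ]}] B. Calm\`es, V. Petrov and K. Zainoulline, Invariants, torsion indices and oriented cohomology of complete flags, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 46 (2013), 405--448.

\item[{[D]}] M. Demazure, D\'esingularisation des vari\'et\'es de Schubert g\'en\'eralis\'ees, Ann. Sci. \'Ecole Norm. Sup. (4) 7 (1974), 53--88.

\item[{[Du$_1$]}] H. Duan, Multiplicative rule of Schubert classes, Invent. Math. 159 (2005), 407--436.

\item[{[Du$_2$]}] H. Duan, Multiplicative rule in the Grothendieck cohomology of a flag variety, arXiv: math/0411588.

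\item[{[GK]}] R. Goldin and A. Knutson, Schubert structure operators and $K_T^*(G/B)$, arXiv: 1909.05283.

\item[{[GZ]}] R. Goldin and C. Zhong, Structure constants in equivariant oriented cohomology of flag varieties, arXiv: 2009.03466.

\item[{[KK]}] B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized flag varieties, J. Differential Geom. 32 (1990), 549--603.

\item[{[LZ]}] H. Li and C. Zhong, On equivariant oriented cohomology of Bott--Samelson varieties, arXiv: 2004.07680.

\item[{[P]}] H. Pittie, Homogeneous vector bundles on homogeneous spaces, Topology 11 (1972), 199--203.

\item[{[PR]}] H. Pittie and A. Ram, A Pieri--Chevalley formula for $K(G/B)$, arXiv: math/0401332.

\item[{[W]}] M. Willems, $K$-th\'eorie \'equivariante des tours de Bott. Application \`a la structure multiplicative de la $K$-th\'eorie \'equivariante des vari\'et\'es de drapeaux, Duke Math. J. 132 (2006), 271--309.
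\end{enumerate}

\end{document}
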